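\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title[Twisting and Crossing Numbers]
{Generalized Augmented Alternating Links \\ and Crossing Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Twisting a link $n$ times along a disk that it punctures $\eta$ times adds $\eta(\eta-1)|n|$ crossings to a projection. Baker and Motegi conjectured that if $\eta$ is minimal, then the crossing number grows at exactly this rate. We prove the conjecture, with bounded error, for every alternating link and every vertical component, and more generally whenever one coefficient of the Kauffman bracket is nonzero. For an arbitrary link and an arbitrary twisting circle, we obtain a lower bound in terms of the Thurston norm. It implies that the crossing number grows linearly in every twist family with $\eta\ge 2$, and it settles the conjecture when $\eta=2$.
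\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The crossing number $c(L)$ of a link $L$ is bounded above by any projection, but sharp lower bounds are rare. Kauffman \cite{Kau}, Murasugi \cite{Mur} and Thistlethwaite \cite{Th} proved that reduced alternating projections are minimal. This was extended to adequate projections in \cite{LT}, and torus links were treated in \cite{Mur2}.

In \cite{Adams}, Adams added to an alternating projection $J$ a trivial ``vertical'' component $C$, perpendicular to the projection plane and encircling any number $\eta\ge2$ of strands. Building on \cite{Men} and \cite{Adams1}, he proved that $J\cup C$ is hyperbolic when $J$ is reduced, prime, non-split and not a 2-braid, and $\eta$ cannot be lowered by moving $C$ across the projection. Surgery on $C$ puts $n$ full twists into the strands. For large $|n|$ the resulting links $J_n$ are hyperbolic, and their volumes converge to that of $J\cup C$. Thus their geometry is well understood. Their projections, however, have $\eta(\eta-1)|n|$ new crossings and are far from alternating once $\eta\ge3$. It is natural to ask whether these crossings are really needed.

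The question makes sense for any link $L$ and any trivial knot $C$ disjoint from it. Let $L_n$ be the result of $n$ full twists along $C$. The {\it wrapping number} $\eta$ is the least number of times $L$ meets a disk bounded by $C$. If $L$ is oriented, the {\it winding number} $\omega$ is the absolute value of its linking number with $C$. In \cite{BM}, Baker and Motegi conjectured that for knots,
\begin{equation}\label{conj}
\lim_{n\to\infty}\frac{c(L_n)}{n}=\eta(\eta-1).
\end{equation}
Using the genus, they bounded the growth rate below by $\omega(\omega-1)$. This proves the conjecture when $\omega=\eta$, that is, when all strands cross the disk in the same direction. They also proved it for $\eta=2$ under an additional hypothesis. The genus bound says nothing when $\omega\le1$, however large $\eta$ may be.

In Section 2, we prove that for every connected alternating projection $J$ and every vertical component,
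\[ c(J_n)=\eta(\eta-1)|n|+O(1). \]
Here and below, $O(1)$ denotes a quantity bounded independently of $n$. No assumption is made on orientations or on the size of $\eta$. The same formula holds for any $L$ and $C$ for which the top coefficient of the Kauffman bracket of $L$ in the solid torus $S^3-C$ is nonzero. In particular, it survives generic twisting along the other vertical components of a generalized augmented alternating link.

In Section 3, we drop all hypotheses on $L$ and $C$. Let $x$ be the minimum of $2g+k$ over all Seifert surfaces for $C$, where $g$ is the genus and $k$ is the number of intersections with $L$. We prove that
\[ c(L_n)\ge \lfloor x^2/2\rfloor\,|n|-O(1). \]
Hence the crossing number grows at least as fast as $2|n|$ in every twist family with $\eta\ge2$, and \eqref{conj} holds whenever $\eta=2$. If a disk realizes $x$, our bound is more than half of the conjectured value.

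We do not prove \eqref{conj} in full. It remains open for $\eta\ge3$ when the bracket coefficient vanishes, and $x$ can be much smaller than $\eta$.

The methods have several precedents. Diagonalizing the full twist to study the Jones polynomial appears in \cite{Yok} and \cite{CK}, and the bound on the degree of the Kauffman polynomial goes back to \cite{Kid} and \cite{Th2}. The Jones polynomial itself is too weak for \eqref{conj}. The point of Section 2 is that the two-variable polynomial grows at the correct rate, and that the Jones polynomial certifies that its leading term is present. Nonvanishing of the top bracket coefficient is the subject of the wrapping conjecture of Hoste and Przytycki \cite{HP}. Lemma \ref{alt} is its alternating case, for which we claim no novelty (see \cite{DZ} for the Khovanov version). Section 3 rests on a detection theorem of Xie and Zhang \cite{XZ}. Khovanov homology under twisting was studied in \cite{Sto}, \cite{Roz} and \cite{Wang}, and the idea of evaluating an annular complex on twisted circles is found in \cite{GW}.

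\section{Crossing Number}

Let $D$ be a disk bounded by $C$ that meets $L$ transversely in $\eta$ points, not necessarily minimally. Write the exterior of $C$ as $\mathbb A\times I$, where $\mathbb A$ is an annulus and $D$ lies over a spanning arc. Project $L$ to $\mathbb A$ and cut along this arc. We obtain a tangle diagram $T$ with $\eta$ endpoints at the top and $\eta$ at the bottom. If $\Delta^2$ is the positive full twist on $\eta$ strands, then $L_n$ is the closure of $T\Delta^{2n}$. Therefore
\begin{equation}\label{upper}
c(L_n)\le \eta(\eta-1)|n|+O(1).
\end{equation}

A {\it state} is a choice of $A$- or $B$-smoothing at each crossing of $T$. Its closure is a collection of circles in $\mathbb A$, each {\it trivial} or {\it essential}. The Kauffman bracket of $L$ in the solid torus is
\[ \sum_{S} A^{\alpha(S)-\beta(S)}\,(-A^2-A^{-2})^{t(S)}\,X^{e(S)}, \]
where $\alpha$ and $\beta$ count the two kinds of smoothing, and $t$ and $e$ count trivial and essential circles. Up to a unit, it is an invariant of $L\subset \mathbb A\times I$. Its degree in $X$ is at most $\eta$. Let $\epsilon(T)$ be the coefficient of $X^\eta$. If $\epsilon(T)\ne0$, then no disk bounded by $C$ meets $L$ in fewer points, so $\eta$ is the wrapping number.

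A state has $\eta$ essential circles exactly when its arcs form the trivial braid. So $\epsilon(T)$ is also the coefficient of the identity when $T$ is expanded in the Temperley--Lieb algebra. Thus $\epsilon$ is the homomorphism from that algebra which sends each positive braid generator $g_i$ to $A$ and each cup-cap generator $e_i$ to $0$.

Now let $J$ be a connected alternating projection on the sphere, and choose points $p$ and $p'$ in its complementary regions. Join them by an arc $\gamma$ that avoids the crossings and meets $J$ in as few points as possible, say $\eta$. The {\it vertical component} $C$ runs along $\gamma$ above $J$ and returns below it. In this case, $\mathbb A$ is the sphere with small disks about $p$ and $p'$ removed, and $T$ is obtained by cutting along $\gamma$.

\begin{thm}\label{main} Let $J$ be a connected alternating projection, and let $C$ be a vertical component whose arc $\gamma$ meets $J$ minimally, in $\eta$ points. Then $\eta$ is the wrapping number, and
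\[ c(J_n)=\eta(\eta-1)|n|+O(1). \]
\end{thm}

This is a case of the following criterion.

\begin{thm}\label{crit} For any $L$, $C$ and $D$ with $\epsilon(T)\ne0$, we have
\[ c(L_n)=\eta(\eta-1)|n|+O(1). \]
\end{thm}

Both formulas follow from \eqref{upper} if $\eta\le1$, so we assume $\eta\ge2$. We first check that the criterion applies to alternating projections.

\begin{lemma}\label{alt} If $J$ and $\gamma$ are as in Theorem \ref{main}, then $\epsilon(T)\ne0$.
\end{lemma}

\begin{proof} Call a state {\it good} if it has $\eta$ essential circles and no trivial ones. At $A=e^{i\pi/4}$ we have $-A^2-A^{-2}=0$, so only good states contribute to $\epsilon(T)$. We show that a good state exists, and that all good states contribute the same amount.

Define the height of a region to be its distance in the dual graph from the region containing $p$. The region containing $p'$ has height $\eta$. The dual graph is bipartite, so heights differ by exactly one across each edge of $J$. Around a crossing, the four heights are therefore $j,j+1,j,j+1$ or $j,j+1,j+2,j+1$. In either case, two opposite corners have equal height. Smooth each crossing so as to join two such corners.

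The height is constant on each complementary region of this state, and it changes by one across each circle. There is a path from $p$ to $p'$ that crosses each essential circle once and crosses no trivial circle. Hence there are at least $\eta$ essential circles. There are at most $\eta$, since each of them meets $\gamma$.

Suppose that this state has a trivial circle. Since $J$ is connected, there is a crossing at which it is adjacent to a different circle. Changing the smoothing there merges the two. This lowers the number of trivial circles and preserves the number of essential circles. Repeating, we reach a good state.

Next, checkerboard color the regions. Since $J$ is connected and alternating, we may choose the colors so that every $A$-smoothing joins two black corners. Let $v$ be the number of black regions, all of which are disks. The black part of the sphere for a state $S$ consists of these disks and $\alpha(S)$ bands, so it has Euler characteristic $v-\alpha(S)$. A good state cuts the sphere into annuli and two disks, one containing $p$ and the other $p'$. So for a good state, $v-\alpha(S)$ is the number of the points $p,p'$ that lie in black regions. Thus $\alpha(S)$ and $\beta(S)$ are the same for all good states, and $\epsilon(T)$ evaluates to a positive integer times a root of unity.
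\end{proof}

We now turn to the two-variable Kauffman polynomial \cite{Kau2}, in its Dubrovnik form. This is a regular isotopy invariant $F$ of unoriented diagrams, with values in $\mathbb Q(a,s)$. Set $z=s-s^{-1}$. Then $F$ is determined by the skein relation
\[ g_i-g_i^{-1}=z(1-e_i), \]
by the rule that a positive curl multiplies $F$ by $a$, and by the rule that a disjoint circle multiplies $F$ by $\delta=1+(a-a^{-1})/z$. The empty diagram has value $1$. For a nonzero element of $\mathbb Q(a,s)$, let $\deg$ be the degree in $s$ of the numerator minus that of the denominator. Thus $\deg a=\deg\delta=0$ and $\deg z=1$.

\begin{lemma}\label{degree} If a diagram represents the link $L$, then its polynomial $F$ has $\deg F\le c(L)$.
\end{lemma}

\begin{proof} Different diagrams of $L$ give polynomials that differ by a power of $a$, so we may use one with $c(L)$ crossings. Change crossings one at a time until the diagram is descending, when its polynomial is a monomial in $a$ and $\delta$. Each change alters $F$ by $\pm z$ times the difference of the polynomials of two diagrams with one fewer crossing. The result follows by induction on the number of crossings.
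\end{proof}

Tangles with $\eta$ endpoints at each end, modulo the same relations, form the Birman--Murakami--Wenzl algebra. We use the following facts about it, from \cite{BW}, \cite{MW}, \cite{Wen} and \cite{BB}.

\begin{enumerate}
\item The relations express every tangle as a linear combination of words in the $g_i^{\pm1}$ and $e_i$, with coefficients in $R=\mathbb Z[a^{\pm1},s^{\pm1},z^{-1}]$.
\item Over $\mathbb Q(a,s)$ the algebra is split semisimple. Its irreducible characters $\chi_\lambda$ are indexed by Young diagrams $\lambda$ with $\eta,\eta-2,\eta-4,\dots$ boxes. The value of $F$ on the closure of a tangle $U$ is $\sum_\lambda w_\lambda\chi_\lambda(U)$, and every weight $w_\lambda$ is nonzero.
\item The full twist $\Delta^2$ acts in the representation $\lambda$ by the scalar $a^{|\lambda|-\eta}s^{2\kappa(\lambda)}$, where $\kappa(\lambda)$ is the sum, over all boxes, of the column number minus the row number.
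\item The representation for the single row $(\eta)$ is one-dimensional, with $g_i\mapsto s$ and $e_i\mapsto0$.
\end{enumerate}

\begin{proof} (of Theorem \ref{crit}) Reflection replaces $A$ by $A^{-1}$ in $\epsilon(T)$ and $n$ by $-n$, so we may assume $n>0$. By (2) and (3), the polynomial of the closure of $T\Delta^{2n}$ is
\begin{equation}\label{sum}
\sum_\lambda w_\lambda\,\chi_\lambda(T)\,a^{(|\lambda|-\eta)n}\,s^{2\kappa(\lambda)n}.
\end{equation}

We claim that $\chi_{(\eta)}(T)\ne0$. Consider the homomorphism $R\to\mathbb Q(A)$ given by $a\mapsto-A^3$ and $s\mapsto A$. It takes $\delta$ to $-A^2-A^{-2}$. It takes the relations above to relations that hold in the Temperley--Lieb algebra, where $g_i=A+A^{-1}e_i$. So an expression for $T$ as in (1) specializes to an expression for $T$ in the Temperley--Lieb algebra. By (4), $\chi_{(\eta)}(T)$ is obtained from the first expression by setting $g_i=s$ and $e_i=0$. Also, $\epsilon(T)$ is obtained from the second by setting $g_i=A$ and $e_i=0$. Hence $\chi_{(\eta)}(T)$ lies in $R$ and specializes to $\epsilon(T)$, which proves the claim.

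We have $2\kappa(\lambda)\le|\lambda|(|\lambda|-1)$, with equality only if $\lambda$ has at most one row. Since $\eta\ge2$, it follows that $2\kappa(\lambda)<\eta(\eta-1)$ for every $\lambda\ne(\eta)$ in the sum. The coefficients $w_\lambda\chi_\lambda(T)$ do not depend on $n$. So for all large $n$, the term of \eqref{sum} with $\lambda=(\eta)$ has larger degree than every other term. Lemma \ref{degree} gives
\[ c(L_n)\ge\eta(\eta-1)n+\deg\big(w_{(\eta)}\chi_{(\eta)}(T)\big) \]
for such $n$. Together with \eqref{upper}, this proves the theorem.
\end{proof}

\begin{proof} (of Theorem \ref{main}) By Lemma \ref{alt}, $\epsilon(T)\ne0$. So $\eta$ is the wrapping number, and Theorem \ref{crit} applies.
\end{proof}

Since $\epsilon$ is multiplicative and takes braids to powers of $A$, the formula still holds if a half-twist, or any other braid, is inserted along $\gamma$. We can also twist along other vertical components.

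\begin{cor}\label{others} Let $J$ and $\gamma$ be as in Theorem \ref{main}. Let $C_1,\dots,C_r$ be further vertical components, whose arcs are disjoint from each other and from $\gamma$. Let $L$ be obtained from $J$ by $n_i$ full twists along each $C_i$. Provided that each $n_i$ avoids a finite set depending on $n_1,\dots,n_{i-1}$, twisting $L$ along $C$ gives
\[ c(L_n)=\eta(\eta-1)|n|+O(1). \]
\end{cor}

\begin{proof} Insert the twists into $T$ one region at a time, and suppose that $\epsilon\ne0$ just before we twist along $C_i$. Say that $C_i$ encircles $m$ strands. The Temperley--Lieb algebra on $m$ strands is semisimple over $\mathbb Q(A)$. The full twist acts on its irreducible module with $j$ through-strands by $\theta_j=\pm A^{j(j+2)-3m}$. So after $n_i$ twists, $\epsilon$ equals $\sum_j b_j\theta_j^{n_i}$ for some $b_j\in\mathbb Q(A)$ independent of $n_i$. The $b_j$ are not all zero, since the sum is nonzero at $n_i=0$. The $\theta_j$ have distinct degrees, so the sum is nonzero whenever $|n_i|$ is large. The result follows by induction and Theorem \ref{crit}.
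\end{proof}

The same eigenvalues show that the span of the Jones polynomial of $L_n$ is at most $\frac14\eta(\eta+2)|n|+O(1)$. For $\eta\ge3$ this grows more slowly than the crossing number in Theorem \ref{main}. In particular, only finitely many of the links $J_n$ are then alternating.

\section{Arbitrary Twisting Circles}

Let $L$, $C$, $\eta$ and $T$ be as at the start of Section 2, with $\eta$ the wrapping number. Orient $L$, and let $\omega$ be its winding number. Recall that $x$ is the minimum of $2g+k$ over connected orientable surfaces bounded by $C$ that have genus $g$ and meet $L$ transversely in $k$ points. Then $x\le\eta$, and $x$, $\eta$ and $\omega$ all have the same parity. We denote this parity by $\rho\in\{0,1\}$.

\begin{thm}\label{general} For every link $L$ and every twisting circle $C$,
\[ c(L_n)\ge\lfloor x^2/2\rfloor\,|n|-O(1). \]
\end{thm}

If $x\le1$, then a minimizing surface is a disk meeting $L$ at most once. So $x\ge2$ whenever $\eta\ge2$, and with \eqref{upper} we obtain the following.

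\begin{cor} If the wrapping number is at least $2$, then $c(L_n)\ge2|n|-O(1)$. If it equals $2$, then $c(L_n)=2|n|+O(1)$.
\end{cor}

By reflection, we may assume that $n>0$. We bound the positive and negative crossings separately.

\begin{lemma}\label{pos} Every diagram of $L_n$ has at least $\lfloor\omega^2/2\rfloor n-O(1)$ positive crossings.
\end{lemma}

\begin{proof} Let $\sigma$ be the signature, with the positive trefoil having $\sigma=-2$. An oriented band move changes $\sigma$ by at most one \cite{Mur0}, and a link with a diagram having only negative crossings has $\sigma\ge0$ \cite{Prz}. Giving every positive crossing its oriented smoothing, we see that any diagram of $L_n$ has at least $-\sigma(L_n)$ positive crossings.

Now give every crossing of $T$ its oriented smoothing. Then repeatedly band together adjacent essential circles with opposite orientations. This turns $L$ into $\omega$ coherently oriented essential circles and some trivial circles. The band moves take place in $\mathbb A\times I$. So the same number of band moves turns $L_n$ into the split union of the $(\omega,\omega n)$ torus link and a trivial link. By \cite{GLM}, that link has signature $-\lfloor\omega^2/2\rfloor n+O(1)$.
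\end{proof}

For the negative crossings, we use Khovanov homology $Kh$ with coefficients in $\mathbb F_2$, by way of Bar-Natan's category \cite{BN} for the annulus. Its objects are direct sums of closed 1-manifolds $S\subset\mathbb A$ with grading shifts $S\{i\}$. Its morphisms are linear combinations of dotted surfaces in $\mathbb A\times[0,1]$, up to isotopy, modulo the usual sphere, dot and neck-cutting relations. The degree of a surface is its Euler characteristic minus twice the number of dots, and we only use morphisms that preserve the shifted grading. Let $\mathcal C$ be the idempotent completion of this category. The cube of resolutions of $T$, closed up in $\mathbb A$, is a bounded complex $[L]$ over $\mathcal C$.

Let $O_j$ denote $j$ concentric essential circles. A trivial circle can be removed at the cost of taking two shifted copies of what remains \cite{BN2}. So every term of $[L]$ is a sum of shifts of objects $O_j$ with $j\equiv\rho \pmod 2$. By neck-cutting, the morphisms between these are spanned by incompressible surfaces. These are products of a crossingless matching with a circle, with at most one dot on each component (see \cite{Rus}). This has two consequences. First, morphism spaces are finite-dimensional, so objects decompose uniquely into indecomposables, and these have local endomorphism rings. Second, the endomorphism ring of $O_j$ is spanned by the identity and the ideal $I_j$ generated by maps that factor through $O_{j-2}$. Here $I_0=I_1=0$.

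Write the identity of $O_j$ as a sum of primitive orthogonal idempotents. At most one of them lies outside $I_j$, and we call its image $P_j$. The image of any other one is a summand of $O_{j-2}$. By induction, every term of $[L]$ is a sum of shifts of the objects $P_j$. Cancelling isomorphisms in the differential \cite{BN2}, we find that $[L]$ is homotopy equivalent to a complex $Y$ of sums of shifts of the $P_j$ in which no component of the differential is an isomorphism. Note that $Y$ does not depend on $n$.

\begin{lemma}\label{width} Some $P_j$ with $j\ge x$ occurs in $Y$.
\end{lemma}

\begin{proof} Annular Khovanov homology \cite{APS} is the homology of the complex obtained by applying a linear functor to $[L]$. This functor takes $O_j$ to a vector space with an additional annular grading, which is supported between $-j$ and $j$ and is preserved by all morphisms. So if only objects $P_j$ with $j<x$ occurred in $Y$, the annular Khovanov homology of $L$ would vanish in annular degrees $\p x$.

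On the other hand, Xie and Zhang \cite{XZ} proved that the annular instanton homology of a link in the solid torus is nonzero in degrees $\pm(2g+k)$, where $2g+k$ is the minimum over connected oriented surfaces bounded by a meridian. This minimum is $x$. Xie \cite{Xie} constructed a spectral sequence, preserving the annular grading, from the annular Khovanov homology of the mirror image to annular instanton homology, with complex coefficients. By duality and the universal coefficient theorem, the annular Khovanov homology of $L$ over $\mathbb F_2$ is nonzero in degrees $\pm x$.
\end{proof}

\begin{lemma}\label{neg} Every diagram of $L_n$ has at least $\frac12(x^2-\omega^2)n-O(1)$ negative crossings.
\end{lemma}

\begin{proof} Let $\iota$ embed $\mathbb A\times I$ in $\mathbb R^3$ with $n$ full twists, so that $\iota(L)=L_n$. Given a closed 1-manifold $S\subset\mathbb A$, checkerboard color its complement with the inner boundary of $\mathbb A$ white, and orient $S$ as the boundary of the black part. The same rule orients every surface in $\mathbb A\times[0,1]$. Set
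\[ G(S)=Kh(\iota(S)). \]
Over $\mathbb F_2$, Khovanov homology is functorial for oriented dotted cobordisms in $\mathbb R^3\times[0,1]$ (see \cite{Jac} and \cite{BN}). After an isotopy in $\mathbb A\times[0,1]$, each local relation takes place on a small circle split from the rest of the link, where it holds for $Kh$. Hence $G$ is a linear functor from $\mathcal C$ to bigraded vector spaces.

We first find the lowest quantum degree in $G(O_j)$. The link $\iota(O_j)$ is the closure of $n$ full twists on $j$ strands. The all-zero resolution of this diagram has $j$ circles, and changing any one smoothing merges two of them. So the Khovanov complex has a single generator of lowest quantum degree, and it lies in the all-zero resolution. The diagram has $j(j-1)n$ crossings. Since the strands alternate in direction, $\frac12(j^2-\rho)n$ of them are negative. Thus the part of $G(O_j)$ of lowest quantum degree is a line $\ell_j$, whose homological and quantum degrees are
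\[ h_j=-\tfrac12(j^2-\rho)n,\qquad m_j=j(j-1)n-j-\tfrac32(j^2-\rho)n. \]
These formulas also hold for $j=0$. Note that
\begin{equation}\label{gap}
m_{j-2}-m_j=2jn+2.
\end{equation}
In particular, $G(O_{j-2})$ vanishes in quantum degree $m_j$, so $I_j$ annihilates $\ell_j$. Therefore $\ell_j$ lies in the summand $G(P_j)$.

Let $d$ be the largest index such that a shift of $P_d$ occurs in $Y$. By Lemma \ref{width}, $d\ge x$. Let $i$ be the smallest integer such that $P_d\{i\}$ occurs. By \eqref{gap}, when $n$ is large, the part of $G(Y)$ in quantum degree $m_d+i$ consists of one copy of $\ell_d$ for each occurrence of $P_d\{i\}$, and nothing else. A component of the differential between two such summands is a non-invertible element of the finite-dimensional local ring $\mathrm{End}(P_d)$. It is therefore nilpotent, and it acts as zero on the line $\ell_d$. So the homology of $G([L])$, which is that of $G(Y)$, is nonzero in quantum degree $m_d+i$. In that quantum degree, all of it has internal homological degree $h_d$.

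Now take the Khovanov complex of the closure of $T\Delta^{2n}$, for the moment without its overall grading shifts. Filter it by the number of 1-smoothings in $T$. The first page of the resulting spectral sequence is the sum, over the states $S$ of $T$, of the unshifted homologies of the diagrams $\iota(S)$, and its differential is induced by saddles. With the checkerboard orientation of any $S$, the $\eta$ strands entering the twist alternate in direction. So $\Delta^{2n}$ has $\frac12(\eta^2-\rho)n$ negative crossings, whichever state we take. Hence the first page is the complex $G([L])$, with internal homological degree raised by $\frac12(\eta^2-\rho)n$ and with a uniform shift in quantum degree.

The later differentials preserve the quantum degree and change the internal homological degree. So they vanish in the quantum degree found above, and the classes there survive. Their filtration degree is bounded by the number of crossings of $T$. Thus they have unshifted homological degree
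\[ h_d+\tfrac12(\eta^2-\rho)n+O(1)=\tfrac12(\eta^2-d^2)n+O(1). \]
With the given orientation of $L$, the closure of $T\Delta^{2n}$ has $\frac12(\eta^2-\omega^2)n+O(1)$ negative crossings. Subtracting this number, we conclude that $Kh(L_n)$ is nonzero in some homological degree
\[ -\tfrac12(d^2-\omega^2)n+O(1). \]
The Khovanov complex of a diagram with $N$ negative crossings vanishes in homological degrees below $-N$. Since $d\ge x$, the lemma follows.
\end{proof}

\begin{proof} (of Theorem \ref{general}) Apply Lemmas \ref{pos} and \ref{neg} to a minimal diagram of $L_n$. Since $x$ and $\omega$ have the same parity, $\frac12(x^2-\omega^2)+\lfloor\omega^2/2\rfloor=\lfloor x^2/2\rfloor$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams1} C. Adams, \emph{Augmented alternating link complements are hyperbolic}, in Low-dimensional Topology and Kleinian Groups, London Math. Soc. Lecture Note Ser. 112 (1986), 115--130.

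\bibitem{Adams} C. Adams, \emph{Generalized augmented alternating links and hyperbolic volumes}, Algebr. Geom. Topol. 17 (2017); arXiv:1506.03026.

\bibitem{APS} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004), 1177--1210.

\bibitem{BM} K. Baker and K. Motegi, \emph{The stable crossing number of a twist family of knots}, preprint (2024).

\bibitem{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005), 1443--1499.

\bibitem{BN2} D. Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007), 243--255.

\bibitem{BB} A. Beliakova and C. Blanchet, \emph{Skein construction of idempotents in Birman--Murakami--Wenzl algebras}, Math. Ann. 321 (2001), 347--373.

\bibitem{BW} J. Birman and H. Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989), 249--273.

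\bibitem{CK} A. Champanerkar and I. Kofman, \emph{On the Mahler measure of Jones polynomials under twisting}, Algebr. Geom. Topol. 5 (2005), 1--22.

\bibitem{DZ} B. Daniels and M. Zhang, \emph{On the categorified wrapping number conjecture}, preprint (2025).

\bibitem{GLM} C. Gordon, R. Litherland and K. Murasugi, \emph{Signatures of covering links}, Canad. J. Math. 33 (1981), 381--394.

\bibitem{GW} E. Gorsky and P. Wedrich, \emph{Evaluations of annular Khovanov--Rozansky homology}, Math. Z. 303 (2023).

\bibitem{HP} J. Hoste and J. Przytycki, \emph{The $(2,\infty)$-skein module of Whitehead manifolds}, J. Knot Theory Ramifications 4 (1995), 411--427.

\bibitem{Jac} M. Jacobsson, \emph{An invariant of link cobordisms from Khovanov homology}, Algebr. Geom. Topol. 4 (2004), 1211--1251.

\bibitem{Kau} L. Kauffman, \emph{State models and the Jones polynomial}, Topology 26 (1987), 395--407.

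\bibitem{Kau2} L. Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. 318 (1990), 417--471.

\bibitem{Kid} M. Kidwell, \emph{On the degree of the Brandt--Lickorish--Millett--Ho polynomial of a link}, Proc. Amer. Math. Soc. 100 (1987), 755--762.

\bibitem{LT} W. B. R. Lickorish and M. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. 63 (1988), 527--539.

\bibitem{Men} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{MW} H. Morton, \emph{A basis for the Birman--Wenzl algebra} (based on joint work with A. Wassermann), arXiv:1012.3116.

\bibitem{Mur0} K. Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. 117 (1965), 387--422.

\bibitem{Mur} K. Murasugi, \emph{Jones polynomials and classical conjectures in knot theory}, Topology 26 (1987), 187--194.

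\bibitem{Mur2} K. Murasugi, \emph{On the braid index of alternating links}, Trans. Amer. Math. Soc. 326 (1991), 237--260.

\bibitem{Prz} J. Przytycki, \emph{Positive knots have negative signature}, Bull. Polish Acad. Sci. Math. 37 (1989), 559--562.

\bibitem{Roz} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014), 305--326.

\bibitem{Rus} H. Russell, \emph{The Bar-Natan skein module of the solid torus and the homology of $(n,n)$ Springer varieties}, Geom. Dedicata 142 (2009), 71--89.

\bibitem{Sto} M. Sto\v{s}i\'c, \emph{Homological thickness and stability of torus knots}, Algebr. Geom. Topol. 7 (2007), 261--284.

\bibitem{Th} M. Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology 26 (1987), 297--309.

\bibitem{Th2} M. Thistlethwaite, \emph{Kauffman's polynomial and alternating links}, Topology 27 (1988), 311--318.

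\bibitem{Wang} J. Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. 26 (2022), 2941--3053.

\bibitem{Wen} H. Wenzl, \emph{Quantum groups and subfactors of type B, C, and D}, Comm. Math. Phys. 133 (1990), 383--432.

\bibitem{Xie} Y. Xie, \emph{Instantons and annular Khovanov homology}, Adv. Math. 388 (2021).

\bibitem{XZ} Y. Xie and B. Zhang, \emph{Instanton Floer homology for sutured manifolds with tangles}, arXiv:1907.00547.

\bibitem{Yok} Y. Yokota, \emph{Twisting formulae of the Jones polynomial}, Math. Proc. Cambridge Philos. Soc. 110 (1991), 473--482.

\end{thebibliography}

\end{document}
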